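\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Majorant series and the Sidon constant]{Majorant series and the
Sidon constant for homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a proof, less than a page long, of the estimate of
Ortega-Cerd\`a, Ouna\"{\i}es, and Seip for the Sidon constant of the
monomials of degree $m$ in $n$ variables. Its only tools are the
triangle inequality and the integral formula for Taylor coefficients.
In particular, it needs neither polarization nor any Khinchine or
hypercontractive inequality. The same argument gives the lower bound
of order $\sqrt{(\log n)/n}$ for the Bohr radius of the polydisc.
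\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that the estimate for the Sidon
constant found by J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es, and K.~Seip
\cite{OOS} comes from an elementary inequality in one variable. Their
estimate for the $n$-dimensional Bohr radius will follow from the same
inequality.

Let $\D$ be the unit disc and $\T$ the unit circle, and let $\mu$
denote normalized Lebesgue measure on a torus of any dimension. For a
polynomial $f$ in $n$ complex variables, we put
\[
\|f\|_\infty=\sup_{z\in\D^n}|f(z)| \qquad\text{and}\qquad
\|f\|_1=\int_{\T^n}|f|\,d\mu .
\]
The Sidon constant $S(m,n)$ is the best constant in the inequality
\[
\sum_{|\alpha|=m}|c_\alpha|\le S(m,n)\,\|P\|_\infty,
\qquad P(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha .
\]
We will prove the main theorem of \cite{OOS} in the following form.

\begin{theorem}\label{sidon}
For all positive integers $m$ and $n$,
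\begin{equation}\label{all}
S(m,n)\le (4e)^m \max\Bigl(1,\frac nm\Bigr)^{\frac{m-1}{2}}.
\end{equation}
In particular, for $n\ge m$,
\begin{equation}\label{sharp}
S(m,n)\le (4e)^m\sqrt{\frac{n^{m-1}}{(m-1)!}} .
\end{equation}
\end{theorem}

In \cite{OOS}, \eqref{sharp} is obtained for $n>m^2>1$, with an
absolute constant in place of $4e$. The proof there separates off the
tetrahedral part of $P$, and then uses hypercontractivity for
Rademacher chaos and Harris's polarization inequality. Independently,
A.~Defant and L.~Frerick \cite{DF} proved an estimate of the form
\eqref{all}, by showing that the constants in the polynomial
Bohnenblust--Hille inequality grow at most exponentially; see also the
joint paper \cite{DFOOS}. This growth was shown to be subexponential by
F.~Bayart, D.~Pellegrino, and J.~Seoane-Sep\'ulveda \cite{BPS}, and
recently to be at most polynomial by Pellegrino and E.~Teixeira
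\cite{PT1}. These deeper results improve the factor $(4e)^m$ in
\eqref{sharp} when $n\ge m^2$. We do not recover them, nor the
Bohnenblust--Hille inequality itself.

The shortest way to \eqref{sharp} that we can extract from the
literature starts from the inequality
\begin{equation}\label{mixed}
\sum_{j=1}^n\|\partial_jP\|_{L^2(\T^n)}\le C^m\|P\|_\infty,
\end{equation}
where $\partial_j=\partial/\partial z_j$. In multilinear notation, this
is the central step of \cite{DF,DFOOS}; a proof without polarization is
in \cite[Lemma~3.1]{PT2}. One then applies Parseval's identity and the
Cauchy--Schwarz inequality to each $\partial_jP$, and estimates the
number of monomials of degree $m-1$. The difficulty in \eqref{mixed} is
to compare the $L^2$ and $L^1$ norms of a homogeneous polynomial with a
constant independent of $n$. That comparison is taken from Bayart
\cite{Bayart}, who derived it from a hypercontractive inequality on the
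circle by repeated use of Minkowski's integral inequality.

Our observation is that neither the $L^2$ norm nor independence of $n$
is needed. We pass directly from the $L^1$ norm to the majorant series
$\sum|c_\alpha|r^{|\alpha|}$, and accept the loss of a factor $1+4r^2$
in every variable. With this loss allowed, the one-variable inequality
is proved by a single test function with three terms, and it extends to
$n$ variables by Fubini's theorem. When $r$ is of order $\sqrt{m/n}$,
the total loss is only exponential in $m$. This choice of $r$ also
produces the factorial in \eqref{sharp}, so that no monomials have to
be counted. What we keep from the earlier proofs is the idea, going
back to Littlewood and to Bohnenblust and Hille \cite{BH}, of singling
out one index $j$ and summing over it by a choice of phases.

We turn next to the Bohr radius $K_n$, the supremum of those $r$ for
which $\sum|c_\alpha|r^{|\alpha|}\le\|f\|_\infty$ for all polynomials
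$f(z)=\sum c_\alpha z^\alpha$ in $n$ variables. H.~Boas and
D.~Khavinson \cite{BK} proved that $K_n\le 2\sqrt{(\log n)/n}$ for
$n>1$. A lower bound of the same order was found in \cite{OOS} and
\cite{DF}, and it is known from \cite{BPS} that
$K_n\sim\sqrt{(\log n)/n}$. Since our basic inequality does not require
homogeneity, we can reach the right order without treating the degrees
one at a time.

\begin{theorem}\label{bohr}
For every $n>1$,
\[
K_n\ge\frac18\sqrt{\frac{\log n}{n}} .
\]
\end{theorem}

Sections 2 and 3 contain the entire proof of Theorem~\ref{sidon}.
Theorem~\ref{bohr} is proved in Section~4, at the end of which we
improve $1/8$ to $1/4$.

\section{Preliminaries on majorant series}

For $f(z)=\sum_\alpha c_\alpha z^\alpha$ and $r>0$, we write
\[
M_r(f)=\sum_\alpha|c_\alpha|\,r^{|\alpha|}.
\]

\begin{lemma}\label{majorant}
If $f$ is a polynomial in $n$ variables and $0<r\le1/2$, then
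\[
M_r(f)\le(1+4r^2)^n\,\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Suppose first that $n=1$ and $f(z)=\sum_{k\ge0}c_kz^k$. Replacing
$f(z)$ by $uf(vz)$ for suitable $u,v\in\T$, we may assume that
$c_0,c_1\ge0$. Since $zf(z)$ has mean zero and $\bar z-z$ is purely
imaginary,
\[
c_0+rc_1=\int_\T f(z)\bigl(1+r(\bar z-z)\bigr)\,d\mu(z)
\le\sqrt{1+4r^2}\,\|f\|_1\le(1+2r^2)\|f\|_1 .
\]
The remaining terms of $M_r(f)$ contribute at most $2r^2\|f\|_1$,
because $|c_k|\le\|f\|_1$ and $\sum_{k\ge2}r^k\le 2r^2$. This settles
the case $n=1$.

For $n>1$, write $f(z)=\sum_k f_k(z')z_n^k$ with
$z'=(z_1,\ldots,z_{n-1})$. We apply the induction hypothesis to each
$f_k$, and then the case $n=1$ for each fixed $z'$:
\[
M_r(f)=\sum_k r^kM_r(f_k)
\le(1+4r^2)^{n-1}\int_{\T^{n-1}}\sum_k r^k|f_k(z')|\,d\mu(z')
\le(1+4r^2)^n\|f\|_1 . \qedhere
\]
\end{proof}

We claim no novelty for the statement of the lemma. It also follows
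from the Cauchy--Schwarz inequality and H.~Helson's inequality
$\sum|c_\alpha|^2/\prod_j(1+\alpha_j)\le\|f\|_1^2$ from \cite{Helson},
and majorant series of $H^1$ functions in many variables are studied in
\cite{BDFMS}. The test function is a single factor of the imaginary
Riesz products used by R.~Salem and A.~Zygmund \cite{SZ}. Iterating a
one-variable inequality is the method of \cite{Bayart,Helson}. It is
also used in \cite[Section~4]{PT2}, where a contraction from $H^1$ to
$\ell^q$, with $q$ large, is iterated and applied to partial
derivatives.

\section{Proof of Theorem~\ref{sidon}}

For any polynomial $f(z)=\sum c_\alpha z^\alpha$, we have
$rM_r(\partial_jf)=\sum_\alpha\alpha_j|c_\alpha|r^{|\alpha|}$. Applying
Lemma~\ref{majorant} to each $\partial_jf$ and summing over $j$, we get
\begin{equation}\label{basic}
\sum_\alpha|\alpha|\,|c_\alpha|\,r^{|\alpha|}
\le r\,e^{4nr^2}\int_{\T^n}\sum_{j=1}^n|\partial_jf|\,d\mu,
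\qquad 0<r\le\frac12 .
\end{equation}

Now let $f=P$ be homogeneous of degree $m$. Given $z\in\T^n$, choose
$w\in\T^n$ such that $w_j\partial_jP(z)=|\partial_jP(z)|$ for all $j$.
By homogeneity, $g(\zeta)=P(z+\zeta w)$ is bounded by
$2^m\|P\|_\infty$ for $|\zeta|\le1$, and so Cauchy's estimate gives
\[
\sum_{j=1}^n|\partial_jP(z)|=g'(0)\le2^m\|P\|_\infty .
\]
Inserting this in \eqref{basic}, we find that
\[
S(m,n)\le\frac{2^m\,e^{4nr^2}}{m\,r^{m-1}},\qquad 0<r\le\frac12 .
\]
The choice $r=\frac12\min\bigl(1,\sqrt{m/n}\bigr)$ makes $4nr^2\le m$
and yields \eqref{all}. Finally, \eqref{sharp} follows because
$m^{m-1}\ge(m-1)!$. \qed

\section{Proof of Theorem~\ref{bohr}}

To take account of the constant term, we replace Cauchy's estimate by
the following classical inequality of Carath\'eodory.

\begin{lemma}\label{cara}
If $g$ is a polynomial in one variable and $\re g\le1$ on $\T$, then
$|g'(0)|\le2(1-\re g(0))$.
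\end{lemma}

\begin{proof}
We have $g'(0)=-2\int_\T(1-\re g(\zeta))\,\bar\zeta\,d\mu(\zeta)$, and
$1-\re g$ is nonnegative on $\T$ with mean $1-\re g(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bohr}]
Let $f(z)=\sum c_\alpha z^\alpha$ be a polynomial, normalized so that
$\|f\|_\infty=1$ and $c_0\ge0$, and set $h(z)=f(z/2)$. For
$z,w\in\T^n$, Lemma~\ref{cara} applies to $g(\zeta)=h(z+\zeta w)$.
Choosing $w$ such that $w_j\partial_jh(z)\ge0$ for all $j$, we obtain
\[
\sum_{j=1}^n|\partial_jh(z)|\le2(1-\re h(z)).
\]
The right-hand side has mean $2(1-c_0)$ over $\T^n$. Hence
\eqref{basic}, with $h$ and $2r$ in place of $f$ and $r$, gives
\begin{equation}\label{bohrineq}
M_r(f)\le c_0+4r\,e^{16nr^2}(1-c_0),\qquad 0<r\le\frac14 .
\end{equation}
For $r=\frac18\sqrt{(\log n)/n}$, we have
\[
4r\,e^{16nr^2}=\frac12\Bigl(\frac{\log n}{\sqrt n}\Bigr)^{1/2}\le1,
\]
and therefore $M_r(f)\le1$.
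\end{proof}

Better constants are available if we allow ourselves F.~Riesz's
factorization theorem: every $f$ in $H^1(\T)$ is a product $FG$ of
functions in $H^2(\T)$ with $\|F\|_{H^2}\|G\|_{H^2}=\|f\|_1$. By the
Cauchy--Schwarz inequality,
\[
M_r(f)\le M_r(F)M_r(G)\le\frac{\|f\|_1}{1-r^2},\qquad 0<r<1 .
\]
Thus Lemma~\ref{majorant} and \eqref{basic} hold for all $0<r<1$, with
$(1-r^2)^{-n}$ in place of $(1+4r^2)^n$ and $e^{4nr^2}$, respectively.
For $0<r<\rho<1$, we repeat the last proof with $h(z)=f(\rho z)$ and
$g(\zeta)=f(\rho z+(1-\rho)\zeta w)$. The factor $4re^{16nr^2}$ in
\eqref{bohrineq} is then replaced by
\[
A=\frac{2r}{1-\rho}\Bigl(1-\frac{r^2}{\rho^2}\Bigr)^{-n},
\]
and $K_n\ge r$ whenever $A\le1$. Put $r=\gamma\sqrt{(\log n)/n}$. If
$\gamma=1/4$ and $\rho=1/2$, then $x=r^2/\rho^2\le1/(4e)<1/10$, so that
$(1-x)^{-1}\le e^{10x/9}$ and
\[
A^2\le n^{-4/9}\log n\le\frac{9}{4e}<1 .
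\]
Consequently, $K_n\ge\frac14\sqrt{(\log n)/n}$ for every $n>1$. If
instead $\sqrt2\,\gamma<\rho<1$, then
$A=n^{\gamma^2/\rho^2-1/2+o(1)}\to0$ as $n\to\infty$. This recovers the
estimate
\[
K_n\ge\Bigl(\frac1{\sqrt2}+o(1)\Bigr)\sqrt{\frac{\log n}{n}}
\]
of \cite{DFOOS}.

\end{document}
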